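\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\topo}{\mathbf{Top}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\Rz}{\mathsf{T}}
\newcommand{\Dur}{\mathsf{D}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\comp}{\cdot}
\newcommand{\eqdef}{\mathrel{\widehat{=}}}
\newcommand{\conc}{\mathbin{+\mkern-8mu+}}
\newcommand{\const}[1]{\underline{#1}}
\newcommand{\by}[1]{\{\,\text{\footnotesize #1}\,\}}

\begin{document}

\begin{frontmatter}

\title{Continuity as a stateful effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Software that drives a physical process produces outputs which extend
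over time. Neves, Barbosa, Hofmann and Martins showed that such outputs
form a strong monad $\MH$ on topological spaces. Their proof works with
concatenations of paths, and needs separate arguments for continuity,
for each law, and for infinite durations.

This paper gives a simpler proof, for all spaces and all durations. An
evolution is read as a program that receives a time budget and returns
the value it reaches and the time left over. This embeds $\MH$ in the
state monad, where concatenation becomes composition of functions. One
compactness argument and one case distinction then yield continuity,
naturality, the monad laws and the strength.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Motivation and objectives}

A thermostat heats a room for a while, and then hands over to a
component that keeps the temperature steady. Each of the two answers an
input with an \emph{evolution}: a continuous path together with a
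duration. Following Moggi's account of computational effects
\cite{moggi}, Neves, Barbosa, Hofmann and Martins \cite{nbhm} organised
evolutions into a monad $\MH$ on the category $\topo$ of topological
spaces, in such a way that handing over is Kleisli composition. That
$\MH$ is a monad \cite[Theorem~2]{nbhm}, and a strong one
\cite[Corollary~2]{nbhm}, is the result on which their calculus of
components rests.

The difficulty lies in the multiplication, which is defined piecewise.
Its break point depends on the argument and may be infinite. A direct
proof of continuity must therefore examine durations near infinity, and
a direct proof of associativity must follow three segments through a
path of paths of paths.

Our objective is to avoid both tasks. Suppose that an evolution $f$ of
duration $d$ is allowed to run for $t$ units of time. It reaches the
value $f(t)$, and leaves $\max(t-d,0)$ units unused. Call this operation
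$\rho$. We show that $\rho$ loses no information, topology included,
and that running a flattened evolution amounts to applying $\rho$
twice. Both sides of the associative law then amount to applying $\rho$
three times, and the remaining laws are equally short.

Time has been treated as a consumable resource before, in the
operational semantics of Goncharov, Neves and Proen\c{c}a \cite{gnp}.
What we add is that this reading gives a topological embedding of $\MH$
in the state monad, from which the theorem follows. No result of
\cite{nbhm} is used, and no fact about the state monad is needed for
the proof.

\subsection{Document structure}

Section~\ref{sec:pre} fixes notation and recalls the definition of
$\MH$. Section~\ref{sec:mon} proves that it is a monad.
Section~\ref{sec:kl} interprets the proof in terms of Kleisli
composition and state, and Section~\ref{sec:str} obtains the strength.
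Section~\ref{sec:con} compares the argument with earlier work.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}

We write $\Rz=[0,\infty)$ for the space of instants and
$\Dur=[0,\infty]$ for its one-point compactification, the space of
durations. Composition is denoted by $g\comp f$, and the constant
function with value $x$ by $\const{x}$. A \emph{function} is not
assumed continuous unless we say so. Truncated subtraction is the
continuous function
\[
  \ominus:\Rz\times\Dur\to\Rz,\qquad t\ominus d\eqdef t-\min(t,d).
\]
The set $X^{\Rz}$ of continuous functions $\Rz\to X$ carries the
compact-open topology. We rely on two textbook facts.
\begin{itemize}
\item[(E)] For all spaces $I$ and $X$, currying is a bijection between
  continuous functions $I\times\Rz\to X$ and continuous functions
  $I\to X^{\Rz}$. This holds because $\Rz$ is locally compact
  Hausdorff \cite{eh}. In particular, evaluation
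  $\ev:X^{\Rz}\times\Rz\to X$ is continuous and $(-)^{\Rz}$ is a
  functor on $\topo$.
\item[(C)] A continuous injection of a compact space into a Hausdorff
  space is an embedding, \emph{i.e.}, a homeomorphism onto its image
  \cite[Chapter~5]{kelley}.
\end{itemize}

\subsection{Evolutions}

The following data are those of \cite[Section~3]{nbhm}.

\begin{definition}
\label{def:H}
For a space $X$, let $\MH X$ be the subspace
\[
  \MH X\eqdef\{\,(f,d)\in X^{\Rz}\times\Dur \mid
  f(t)=f(\min(t,d))\text{ for all }t\in\Rz\,\}.
\]
For continuous $g:X\to Y$, put $\MH g\,(f,d)\eqdef(g\comp f,d)$. Define
$\eta:X\to\MH X$, $\theta:\MH X\to X$ and $\mu:\MH\MH X\to\MH X$ by
\begin{gather*}
  \eta(x)\eqdef(\const{x},0),\qquad \theta(f,d)\eqdef f(0),\\
  \mu(F,d)\eqdef
  \begin{cases}
    (\theta\comp F,d)\conc F(d) & \text{if } d<\infty,\\
    (\theta\comp F,\infty) & \text{if } d=\infty.
  \end{cases}
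\end{gather*}
Here $(f,d)\conc(f',d')\eqdef(h,d+d')$, where $h(t)=f(t)$ for
$t\leq d$ and $h(t)=f'(t-d)$ for $t>d$.
\end{definition}

Since $\MH g$ is a restriction of $g^{\Rz}\times\id$, the mapping $\MH$
is a functor on $\topo$. Let us also check that $\mu$ takes values in
$\MH X$. The path $\theta\comp F$ is continuous by (E), which settles
the case $d=\infty$. If $d<\infty$ and $F(d)=(f',d')$, both pieces of
$h$ have the value $f'(0)$ at $d$. Hence $h$ is continuous, and it is
constant from $d+d'$ on because $f'$ is constant from $d'$ on.

So far, $\eta$ and $\mu$ are merely families of functions.

\section{The monad, by way of time budgets}
\label{sec:mon}

We begin by making precise what it means to run an evolution.

\begin{definition}
For a space $X$, define the continuous function
\[
  \rho_X:\MH X\times\Rz\to X\times\Rz,\qquad
  \rho_X((f,d),t)\eqdef(f(t),\;t\ominus d).
\]
The \emph{run} of a function $c:I\to\MH X$ is
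\[
  c^{\sharp}\eqdef\rho_X\comp(c\times\id)\;:\;I\times\Rz\to X\times\Rz.
\]
\end{definition}

Note that $\id^{\sharp}=\rho$ and
$(c\comp g)^{\sharp}=c^{\sharp}\comp(g\times\id)$. The first lemma
allows both equality and continuity to be checked on runs.

\begin{lemma}
\label{lem:run}
Let $I$ and $X$ be spaces. A function $c:I\to\MH X$ is determined by
$c^{\sharp}$, and is continuous if and only if $c^{\sharp}$ is.
\end{lemma}

\begin{proof}
Define $k:\Dur\to\Rz^{\Rz}$ by $k(d)(t)\eqdef t\ominus d$. It is
continuous by (E), and injective because
$d=\sup\{t\in\Rz\mid t\ominus d=0\}$. The space $\Dur$ is compact, and
$\Rz^{\Rz}$ is Hausdorff because evaluations separate its points. By
(C), $k$ is an embedding.

Write $c=\langle a,b\rangle$ with $a:I\to X^{\Rz}$ and $b:I\to\Dur$.
Currying the two components of $c^{\sharp}$ gives $a$ and $k\comp b$.
As $k$ is injective, these determine $c$. By (E), $c^{\sharp}$ is
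continuous exactly when $a$ and $k\comp b$ are. As $k$ is an embedding,
this happens exactly when $a$ and $b$ are continuous.
\end{proof}

The second lemma computes the runs of the operations in
Definition~\ref{def:H}. After it, the definition of $\mu$ is never
needed again.

\begin{lemma}
\label{lem:ops}
For every space $X$ and every continuous $g:X\to Y$,
\[
  \eta_X^{\sharp}=\id,\qquad
  (\MH g)^{\sharp}=(g\times\id)\comp\rho_X,\qquad
  \mu_X^{\sharp}=\rho_X\comp\rho_{\MH X}.
\]
\end{lemma}

\begin{proof}
The first equation reads $(\const{x}(t),t\ominus0)=(x,t)$. Both sides
of the second send $((f,d),t)$ to $(g(f(t)),t\ominus d)$. For the
third, take $(F,d)\in\MH\MH X$ and $t\in\Rz$, and let
$(h,e)=\mu(F,d)$. We must show that
\[
  \rho(F(t),\,t\ominus d)=(h(t),\,t\ominus e).
\]
If $t\leq d$, as is always the case when $d=\infty$, then $t\leq e$ as
well, and both sides equal $(\theta(F(t)),0)$. If $t>d$, then
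$F(t)=F(d)$. Writing $(f',d')$ for this element, we have $e=d+d'$, and
both sides equal $(f'(t-d),\,(t-d)\ominus d')$.
\end{proof}

\begin{theorem}
\label{thm:monad}
The triple $\langle\MH,\eta,\mu\rangle$ is a monad on $\topo$.
\end{theorem}

\begin{proof}
The runs $\eta^{\sharp}=\id$ and $\mu^{\sharp}=\rho\comp\rho$ are
continuous, so $\eta$ and $\mu$ are continuous by Lemma~\ref{lem:run}.

Let $c$ and $g$ be continuous functions of suitable types. Precomposing
the last two equations of Lemma~\ref{lem:ops} with $c\times\id$ gives
\begin{align}
  (\MH g\comp c)^{\sharp}&=(g\times\id)\comp c^{\sharp},\label{eq:H}\\
  (\mu\comp c)^{\sharp}&=\rho\comp c^{\sharp}.\label{eq:mu}
\end{align}
Since $\rho\comp(\MH c)^{\sharp}=\rho\comp(c\times\id)\comp\rho$,
equation \eqref{eq:mu} also gives
\begin{equation}
  (\mu\comp\MH c)^{\sharp}=c^{\sharp}\comp\rho.\label{eq:ext}
\end{equation}
Five equations remain: naturality of $\eta$ and of $\mu$, the two unit
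laws, and associativity. By Lemma~\ref{lem:run} it suffices to compare
runs. In that order,
\begin{align*}
  (\MH g\comp\eta)^{\sharp}
    &=g\times\id=(\eta\comp g)^{\sharp}
    &&\by{\eqref{eq:H}, $\eta^{\sharp}=\id$}\\
  (\MH g\comp\mu)^{\sharp}
    &=(g\times\id)\comp\rho\comp\rho=(\mu\comp\MH\MH g)^{\sharp}
    &&\by{\eqref{eq:H}, \eqref{eq:ext}, Lemma~\ref{lem:ops}}\\
  (\mu\comp\eta)^{\sharp}
    &=\rho\comp\eta^{\sharp}=\rho=\id^{\sharp}
    &&\by{\eqref{eq:mu}, $\eta^{\sharp}=\id$}\\
  (\mu\comp\MH\eta)^{\sharp}
    &=\eta^{\sharp}\comp\rho=\rho=\id^{\sharp}
    &&\by{\eqref{eq:ext}, $\eta^{\sharp}=\id$}\\
  (\mu\comp\MH\mu)^{\sharp}
    &=\rho\comp\rho\comp\rho=(\mu\comp\mu)^{\sharp}
    &&\by{\eqref{eq:ext}, \eqref{eq:mu}, $\mu^{\sharp}=\rho\comp\rho$}
\end{align*}
as required.
\end{proof}

\section{\dots and its place inside the state monad}
\label{sec:kl}

The Kleisli composite of continuous functions $c_1:I\to\MH K$ and
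$c_2:K\to\MH O$ is $c_2\bullet c_1\eqdef\mu\comp\MH c_2\comp c_1$.
Equation \eqref{eq:ext} for $c_2$, precomposed with $c_1\times\id$,
becomes
\begin{equation}
  (c_2\bullet c_1)^{\sharp}=c_2^{\sharp}\comp c_1^{\sharp}.
  \label{eq:kl}
\end{equation}
In words, the second component receives the value reached by the first
and whatever time remains. It is called even if no time remains.

\begin{example}
Consider the temperature regulator of \cite[Section~4]{nbhm}. Component
$c_1$ heats at unit rate until $20$ degrees are reached,
$c_2(x)=(t\mapsto x+\sin t,\;\infty)$ oscillates around its input, and
$c_3(x)=\eta(\min(x,20.5))$ imposes a ceiling. Starting from $10$
degrees, the budgets $4$ and $10+\pi/2$ give
\[
\begin{array}{ccccccc}
  (10,\,4) & \overset{c_1^{\sharp}}{\longmapsto} & (14,\,0)
  & \overset{c_2^{\sharp}}{\longmapsto} & (14,\,0)
  & \overset{c_3^{\sharp}}{\longmapsto} & (14,\,0),\\[1ex]
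  (10,\,10+\pi/2) & \longmapsto & (20,\,\pi/2)
  & \longmapsto & (21,\,0) & \longmapsto & (20.5,\,0).
\end{array}
\]
The last step shows how $c_3$ can supervise $c_2$ although $c_2$ never
finishes.
\end{example}

Composing functions $I\times\Rz\to O\times\Rz$ is the usual semantics
of programs with a state in $\Rz$ \cite{moggi}. The corresponding
\emph{state monad} is $\MS X\eqdef(X\times\Rz)^{\Rz}$, whose unit
$\eta^{\MS}$ and multiplication $\mu^{\MS}$ are the curried forms of
$\id$ and $\ev\comp\ev$.

\begin{corollary}
The curried form $j:\MH\to\MS$ of $\rho$ is a monad morphism whose
components are topological embeddings.
\end{corollary}

\begin{proof}
Currying the three equations of Lemma~\ref{lem:ops} gives
\[
  j\comp\eta=\eta^{\MS},\qquad
  j\comp\MH g=\MS g\comp j,\qquad
  j\comp\mu=\mu^{\MS}\comp\MS j\comp j.
\]
Under the homeomorphism $\MS X\cong X^{\Rz}\times\Rz^{\Rz}$, the
function $j_X$ is a restriction of $\id\times k$, where $k$ is the
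embedding in the proof of Lemma~\ref{lem:run}.
\end{proof}

The budget zero is also informative. Since $\rho(u,0)=(\theta(u),0)$,
Lemma~\ref{lem:ops} specialises to $\theta\comp\eta=\id$,
$\theta\comp\MH g=g\comp\theta$ and $\theta\comp\mu=\theta\comp\theta$.
The last two give $\theta\comp\mu=\theta\comp\MH\theta$. Thus $\theta$
is an Eilenberg--Moore algebra, a fact that \cite{nbhm} establishes
beforehand in order to prove the monad laws.

\section{From monad to strong monad}
\label{sec:str}

Hybrid systems are obtained in \cite{nbhm} by giving components an
internal memory. This requires a tensorial strength \cite{kock,moggi},
which carries a value unchanged along an evolution.

\begin{definition}[\cite{nbhm}]
For spaces $X$ and $Y$, define
\[
  \tau_{X,Y}:X\times\MH Y\to\MH(X\times Y),\qquad
  \tau_{X,Y}(x,(f,d))\eqdef(\langle\const{x},f\rangle,d).
\]
\end{definition}

From now on we suppress the associativity isomorphisms of products. The
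run of $\tau$ sends $(x,(f,d),t)$ to $(x,f(t),t\ominus d)$, so
$\tau^{\sharp}=\id\times\rho$. Consequently, for all $g:X'\to X$ and
$c:I\to\MH Y$,
\begin{equation}
  (\tau\comp(g\times c))^{\sharp}=g\times c^{\sharp}.\label{eq:tau}
\end{equation}

\begin{theorem}
The monad $\langle\MH,\eta,\mu\rangle$ is strong, with strength $\tau$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:run}, $\tau$ is continuous, and it suffices to check
naturality and the four axioms of a strength on runs. Using
Lemma~\ref{lem:ops} throughout, we have
\begin{align*}
  (\tau\comp(g\times\MH h))^{\sharp}
    &=g\times((h\times\id)\comp\rho)
     =(\MH(g\times h)\comp\tau)^{\sharp}
    &&\by{\eqref{eq:tau}, \eqref{eq:H}}\\
  (\MH\pi_2\comp\tau_{1,Y})^{\sharp}
    &=(\pi_2\times\id)\comp(\id\times\rho)=\pi_2^{\sharp}
    &&\by{\eqref{eq:H}}\\
  (\tau\comp(\id\times\tau))^{\sharp}
    &=\id_X\times\id_Y\times\rho_Z=\tau_{X\times Y,Z}^{\sharp}
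    &&\by{\eqref{eq:tau}}\\
  (\tau\comp(\id\times\eta))^{\sharp}
    &=\id=\eta^{\sharp}
    &&\by{\eqref{eq:tau}}\\
  (\tau\comp(\id\times\mu))^{\sharp}
    &=(\id\times\rho)\comp(\id\times\rho)
     =(\mu\comp\MH\tau\comp\tau)^{\sharp}
    &&\by{\eqref{eq:tau}, \eqref{eq:kl}}
\end{align*}
where $g$ and $h$ are continuous, $1$ is the one-point space, and
$\pi_2$ is the second projection.
\end{proof}

\section{Conclusions and future work}
\label{sec:con}

A duration $d$ can be replaced by the function $t\mapsto t\ominus d$
that spends it. Compactness of $\Dur$ ensures that this leaves the
topology unchanged, and a single computation turns multiplication into
$\rho\comp\rho$. Continuity of $\mu$ then holds because continuous
functions compose, and associativity holds because composition is
associative. An infinite duration is just the zero function, so none of
the laws needs a separate case for it.

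\subsection{Related work}

The monad, its strength and both theorems are due to Neves, Barbosa,
Hofmann and Martins \cite{nbhm}, who drew on Moore paths. They prove
continuity of $\mu$ separately for the path and for the duration, the
latter by an argument with neighbourhoods of infinity. Naturality of
$\mu$ is derived from that of $\theta$ and of concatenation.
Associativity is an eleven-step calculation on an element of $\MH^3X$,
which uses the Eilenberg--Moore property of $\theta$ and rebrackets a
concatenation. These calculations are written out for finite durations,
the infinite ones being further cases. One half of our formula for
$\mu^{\sharp}$ is already in their continuity proof, where the
flattened path is obtained by evaluating at $(\min(t,d),t\ominus d)$.
Keeping the unused time as a second output is what lets that formula be
iterated, and lets it account for the duration too.

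Versions of $\MH$ on sets are recalled from \cite{nbhm} by Dahlqvist
and Neves \cite{dn}, and by Goncharov, Jakob and Neves \cite{gjn}, who
extend the monad to support iteration. Ahmad and Leahy
\cite[Theorem~3.4]{al} sketch the laws for a variant with finite
durations on diffeological spaces. Their sketch follows the original
route, comparing three segments and appealing to the associativity of
concatenation. Lighter models of hybrid computation come from
generalised writer monads \cite{gn,gnp}. These are different monads:
they record durations, or trajectories in a fixed set, alongside the
returned value, whereas $\MH$ acts on the whole trajectory.

The closest precedent for our method is the operational semantics of
Goncharov, Neves and Proen\c{c}a \cite[Section~3]{gnp}, which evaluates
a program against a store and a time instant. Their two rules for a
differential statement compute essentially $\rho$, together with a flag
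that blocks later statements once time has run out. Neves, Proen\c{c}a
and Souza \cite{nps} extend this to stochastic programs, and model the
blocking denotationally by an exception monad. Equation \eqref{eq:kl}
has no flag, since later components are run with budget zero. This is
what matches the multiplication of $\MH$, and it leaves $\rho$
continuous at $t=d$.

Finally, the state monad as a model of effects goes back to Moggi
\cite{moggi}, and inheriting equations along an injection is a standard
technique. We are not aware of an earlier statement of the embedding of
$\MH$ in $\MS$, or of a proof of the monad laws for $\MH$ based on it.

\subsection{Future work}

The monads of \cite{gjn} admit trajectories on half-open intervals, in
order to describe Zeno behaviour. It would be interesting to know
whether they, and their iteration operators, can be treated in the same
way by allowing runs to be partial functions.

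\end{document}
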